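\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\D}{\mathcal D}
\newcommand{\gr}{\nabla}
\newcommand{\Ome}{\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\emph{Step} #1.\ }

\begin{document}

\title[The Stokes operator on arbitrary domains]
{A sharp pointwise bound for the Stokes operator on arbitrary domains and a counterexample to Xie's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35Q30, 35B45, 26D10}

\begin{abstract}
For solenoidal fields with zero boundary values on an arbitrary open set in $\R^3$, we prove
\[ |u(x)|^2\le\frac1{3\pi}\|\gr u\|\,\|Au\|+\frac{C}{d(x)}\|\gr u\|^2, \]
where $A$ is the Stokes operator and $d$ is the distance to the boundary. The constant $1/(3\pi)$ and the power of $d$ are both optimal. In particular, Xie's conjecture that the last term can be omitted is false, whatever constant replaces $1/(3\pi)$. In fact, a smooth compactly supported force in a bounded domain can produce a Stokes flow that lies in no $L^q$ with $q>6$. As an application, the enstrophy inequality for the Navier--Stokes equations has no domain-independent form.
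\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the inequality
\begin{equation}\label{main}
|u(x)|^2\le\frac1{3\pi}\|\gr u\|\,\|Au\|+\frac{C}{d(x)}\|\gr u\|^2
\end{equation}
for solenoidal fields vanishing on the boundary of a three-dimensional domain. Here $\|\cdot\|$ is the $L^2$ norm, $A$ is the Stokes operator, $d(x)$ is the distance to the boundary, and $C$ is absolute. Our principal result is that the last term is necessary, and that no smaller power of $1/d$ can take its place.

No such term is needed for the Laplacian. Xie \cite{X1} proved that
\[ \sup_\Ome|u|^2\le\frac1{2\pi}\|\gr u\|\,\|\Delta u\| \]
on every open set, and raised, following Heywood, the question of a Stokes version. He conjectured \cite{X2} that
\begin{equation}\label{conj}
\sup_\Ome|u|^2\le\frac1{3\pi}\|\gr u\|\,\|Au\|
\end{equation}
on every open set. This is true and sharp in the whole space \cite{X3}, and Heywood sought a general proof in \cite{H1,H2}. On a bounded Lipschitz domain, Brown and Shen \cite{BS} obtained \eqref{conj} with a constant depending on the domain, and Shen \cite{S} recently proved resolvent estimates in $L^q_\sigma$ up to $q=\infty$. For the biharmonic equation, Mayboroda and Maz'ya \cite{MM} proved boundedness of the gradient in arbitrary three-dimensional domains. To our knowledge, \eqref{conj} has remained open even with an unspecified absolute constant.

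We disprove it by a hydraulic construction. A tree of thin hollow tubes is placed in a flow, which it disturbs very little. Each of its $N$ leaves is a sphere of size $\rho$, on which the flow exerts a stagnation pressure of order roughly $1/\rho$. We pierce the leaves at their stagnation points and drain the tree through one hole of size $\rho N^{1/3}$. The speed in that hole is then roughly $N^{1/3}$. Since $N$ can be nearly $1/\rho$, this speed is nearly the largest that finite energy permits.

The upper bound \eqref{main} is a localization of Xie's whole-space computation; see \cite{IZ} for the general Green function method. The compactness iteration in Step 3 below is in the manner of Avellaneda and Lin \cite{AL}. In \S4 we apply the construction to the Navier--Stokes equations.

\section{The main results}
Let $\Ome\subset\R^3$ be open and let $d=d_\Ome$ be the distance to its complement. Write $B_r=B(0,r)$ and $B=B_1$. Let $\D(\Ome)$ be the space of solenoidal fields in $C_0^\infty(\Ome)^3$. Its completions in the norms $\|\gr\cdot\|$ and $\|\cdot\|$ are $V(\Ome)\subset L^6$ and $H(\Ome)$; their elements are extended by zero. For $u\in V(\Ome)$ and $f\in H(\Ome)$, the equation $Au=f$ means
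\begin{equation}\label{weak}
(\gr u,\gr\phi)=(f,\phi),\qquad\forall\phi\in\D(\Ome).
\end{equation}
Such a field $u$ is continuous in $\Ome$.

\begin{theorem}
There is an absolute constant $C$ such that \eqref{main} holds for every open $\Ome$, every $u\in V(\Ome)$ with $Au\in H(\Ome)$, and every $x\in\Ome$. The constant $1/(3\pi)$ is optimal for each $\Ome$ and each $x$.
\end{theorem}

\begin{theorem}
There are a connected open set $\Ome\subset B$, whose boundary is $C^\infty$ except at one point, and a force $f\in\D(\Ome)$, such that the solution of $Au=f$ satisfies
\[ \sup_\Ome d^{\gamma}|u|=\infty\quad\text{for all }\gamma<\tfrac12,
\qquad u\notin L^q(\Ome)\quad\text{for all }q>6 . \]
There are also smooth domains $\Ome_k$, with $\Ome\subset\Ome_k\subset B$, on which the solutions $u_k$ with the same force satisfy $\sup_k\|\gr u_k\|<\infty$, while $\sup d_{\Ome_k}^\gamma|u_k|\to\infty$ and $\|u_k\|_{L^q}\to\infty$ for all these $\gamma$ and $q$.
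\end{theorem}

Thus the power of $d$ in \eqref{main} is optimal, even if both constants may depend on the domain. We do not address logarithmic refinements of it. Combining Theorem 2 with the Sobolev inequality, we obtain

\begin{cor}
The estimate $\|u\|_{L^q}\le C(\|\gr u\|+\|Au\|)$ holds with one constant for all smooth domains in $B$ if and only if $q\le6$. In particular, \eqref{conj} is false with any absolute constant.
\end{cor}

The eigenfunction bound of \cite{X1} and the semigroup bound of \cite{S} fail as well.

\begin{cor}
Let $\Ome$ and $f$ be as in Theorem~2, and let $6<q\le\infty$. Let $\phi_j$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $\lambda_j$. There are no constants $C,m$ such that $\|\phi_j\|_{L^q}\le C\lambda_j^m$ for all $j$, and none such that $\|e^{-tA}f\|_{L^q}\le Ce^{mt}$ for all $t>0$.
\end{cor}

\section{Proofs}
A \emph{Stokes flow} in an open set $G$ is a solenoidal $v\in H^1(G)$ with $(\gr v,\gr\phi)=0$ for all $\phi\in\D(G)$. It is smooth and has a pressure $p$ with $\Delta v=\gr p$. We use two classical facts \cite[\S\S III.3, IV.4, IV.5]{G}.

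(a) All derivatives of $v$ and of $\gr p$ are locally bounded by a constant times the local $H^1$ norm of $v$. This holds in the interior, and up to any smooth part of the boundary on which $v=0$. Also, $v$ is biharmonic, so $|\gr^jv(y)|\le Cr^{-j-3/q}\|v\|_{L^q(B(y,r))}$ when $B(y,r)\subset G$, and likewise with $\gr v$ in place of $v$.

(b) (Bogovski\u\i's estimate.) If $G$ is bounded and star-shaped with respect to a ball, and $\bar p$ is the mean of $p$ on that ball, then $\|p-\bar p\|_{L^2(G)}\le C\|\gr v\|_{L^2(G)}$. The constant depends only on the ratio of the two diameters.

For bounded $G$ and a fixed $f\in L^2(\R^3)$, let $u_G\in V(G)$ solve \eqref{weak} in $G$. If $G'\subset G$, then $u_{G'}$ is the orthogonal projection of $u_G$ onto $V(G')$.

Step 1 proves Theorem 1. Steps 2--7 give the construction, and Step 8 proves Theorem 2 and Corollary 2.

\step1 Let $x=0$, $u\ne0$, $B_d\subset\Ome$, $|e|=1$, and $k=\|Au\|/\|\gr u\|$. For $\kappa\ge0$, define $g_\kappa$ by its Fourier transform
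\[ \hat g_\kappa(\xi)=\frac{e-(e\cdot\xi)\xi/|\xi|^2}{|\xi|^2+\kappa^2}. \]
Then $-\Delta(g_0-g_k)=k^2g_k$, and Plancherel's theorem gives
\[ \|\gr(g_0-g_k)\|^2+k^2\|g_k\|^2=\frac23\cdot\frac1{2\pi^2}\int_0^\infty\frac{k^2\,dr}{r^2+k^2}=\frac k{6\pi}. \]
With $r=|x|$, we have $g_k=\curl(\gr\beta\times e)$, where
\[ \beta=\frac{1-e^{-kr}}{4\pi k^2r},\qquad |\gr^j\beta|\le C_jr^{1-j}(1+kr)^{-2}\quad(j\ge1). \]
Let $\zeta$ be a standard cutoff, equal to $0$ in $B_{d/4}$ and to $1$ outside $B_{d/2}$. Put $w=\curl(\zeta\gr\beta\times e)$ and $\psi=g_k-w$. Then $|\gr w|+k|w|\le Cr^{-2}$, so $\|\gr w\|^2+k^2\|w\|^2\le C/d$.

The field $\psi$ is solenoidal and has compact support in $\Ome$. Mollifying $g_0=(g_0-\psi)+\psi$, using \eqref{weak}, and passing to the limit, we find
\[ u(0)\cdot e=(\gr u,\gr(g_0-\psi))+(Au,\psi). \]
Therefore
\begin{align*}
|u(0)\cdot e|^2&\le2\|\gr u\|^2\bigl(\|\gr(g_0-g_k+w)\|^2+k^2\|g_k-w\|^2\bigr)\\
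&=2\|\gr u\|^2\Bigl(\frac k{6\pi}+\|\gr w\|^2+k^2\|w\|^2\Bigr),
\end{align*}
because the cross terms cancel. This proves \eqref{main}.

The field $h=g_0-g_1$ has $h(0)\cdot e=1/(6\pi)$ and $\|\gr h\|^2=\|\Delta h\|^2=1/(12\pi)$. Cutting off its vector potential at a large radius and mollifying, we get fields in $\D(\R^3)$ with nearly the same three values. Shrink such a field to the point $x$. The last term of \eqref{main} tends to zero, and the other two do not change. Hence $1/(3\pi)$ is optimal.

\step2 We define the tree. Let $M$ be a large integer, and put
\[ \theta=\frac1{32M},\qquad c_i=8i\theta e_1,\qquad F_i(x)=c_i+\theta x\qquad(1\le i\le M). \]
The balls $F_i(B_4)$ are disjoint and lie in $B_{1/3}$. For a word $\omega=(i_1,\dots,i_j)$ of length $|\omega|=j$, let $F_\omega=F_{i_1}\circ\dots\circ F_{i_j}$. Let $T$ be the union of the \emph{stem} $[0,2e_3]$ and the \emph{bar} $[2\theta e_3,\,2\theta e_3+e_1/4]$. The top of each stem $F_i([0,2e_3])$ lies on the bar. Let $S$ be the closure of $\bigcup_\omega F_\omega(T)$.

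Write $X^\alpha$ for the closed $\alpha$-neighborhood of a set $X$. For $0<\alpha<b<\theta/4$, define compact sets
\[ K_0=\bar B_b\cup[0,2e_3]^\alpha,\qquad K_n=T^\alpha\cup\bigcup_{i=1}^MF_i(K_{n-1}). \]
For all $n$ we have $K_n\subset S^b\cap B_3\cap\{|x_2|\le b\}$. Outside $B_{1/2}$, the set $K_n$ coincides with $[0,2e_3]^\alpha$. Moreover,
\begin{equation}\label{self}
K_n\cap F_i(B)=F_i(K_{n-1}\cap B).
\end{equation}

\begin{lemma}
Let $X$ be a point, a segment, or $S$. For every open $G$, the space $\D(G\setminus X)$ is dense in $V(G)$.
\end{lemma}

\begin{proof}
Let $h\in\D(G)$. For any $y$, we have $h=\curl\psi$ with
\[ \psi(x)=\int_0^1\tau\,h(y+\tau(x-y))\times(x-y)\,d\tau . \]
Let $\chi$ be a standard cutoff, equal to $1$ near $\bar B(y,3t)$ and supported in $B(y,4t)$. Then $h-\curl(\chi\psi)$ vanishes near $\bar B(y,3t)$, and
\begin{equation}\label{cut}
\|\gr\curl(\chi\psi)\|^2\le Ct\sup_{B(y,4t)}(|h|+t|\gr h|)^2 .
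\end{equation}
The correction is zero unless $B(y,4t)$ meets $\supp h$. Letting $t\to0$ settles the case of a point.

For a segment, take it on the axis $x'=(x_1,x_2)=0$, and let $\Lambda_\tau=\operatorname{diag}(\tau,\tau,1)$. The homotopy formula for the retraction onto the axis gives $h=\curl\psi$ with
\[ \psi(x)=\int_0^1\Lambda_\tau\bigl[h(\Lambda_\tau x)\times(x',0)\bigr]\,d\tau=O(|x'|). \]
Choose $\chi(x')$ equal to $1$ for $|x'|\le t^2$ and to $0$ for $|x'|\ge t$, with $|\gr^j\chi|\le C|x'|^{-j}/|\log t|$ for $j=1,2$. Then $\curl(\chi\psi)$ equals $h$ near the axis, is supported within distance $t$ of $\supp h$, and has squared Dirichlet norm $O(1/|\log t|)$.

Finally, $S$ is covered by finitely many segments and the balls $F_\omega(\bar B_3)$ with $|\omega|=j$. By \eqref{cut}, the corrections for these balls have total squared norm $O(M^j\theta^j)=O(32^{-j})$, their supports being disjoint. We then remove the segments one at a time.
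\end{proof}

\step3 We show that a nearly uniform flow stays nearly uniform down to the leaves. By (a) and the Dirichlet principle, there is an absolute $\eta>0$ with the following property. If $v\in H^1(B)$ is solenoidal, $U\ne0$ is a constant vector, and
\begin{equation}\label{unif}
\|v-U\|_{H^1(B)}\le\eta|U|,
\end{equation}
then the Stokes flow $h$ in $B$ with the boundary values of $v$ satisfies
\begin{equation}\label{quarter}
|h-U|+|\gr h|\le|U|/4\quad\text{in }B_{1/2}.
\end{equation}
Call $v$ a \emph{flow past $K_n$ with velocity $U$} if it satisfies \eqref{unif}, is a Stokes flow in $B\setminus K_n$, and is a limit in $H^1(B)$ of fields in $\D(\R^3\setminus K_n)$.

\begin{lemma}
Let $M$ exceed an absolute constant, and let $b$ be small, depending only on $M$. If $n\ge1$ and $v$ is a flow past $K_n$ with velocity $U$, then each $v\circ F_i$ is a flow past $K_{n-1}$ with a velocity $U_i$ such that $|U_i|\ge|U|/2$.
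\end{lemma}

\begin{proof}
By \eqref{self}, only \eqref{unif} and the size of $U_i$ are in question. Suppose the assertion fails for flows $v_k$ past sets $K^{(k)}$, with $b_k\to0$, arbitrary $n_k\ge1$, and unit velocities converging to $U$. We may assume $v_k\rightharpoonup h$ in $H^1(B)$. Then $h$ satisfies \eqref{unif} and is a Stokes flow in $B\setminus S$, hence in $B$ by Lemma 1.

We claim that $v_k\to h$ strongly in $H^1(B_{1/2})$. The part of the shell $\{1/2<|x|<1\}$ outside $K^{(k)}$ is
\[ \Sigma_\alpha=\{1/2<|x|<1\}\setminus\{|x'|\le\alpha,\ x_3>0\},\qquad\alpha=\alpha_k . \]
For $\alpha\le1/100$, every point of $\Sigma_\alpha$ sees, within $\Sigma_\alpha$, the whole of one of finitely many fixed closed balls in $\Sigma_{1/100}$ (look away from the axis). So $\Sigma_\alpha$ is a union of sets star-shaped with respect to these balls. By (a), the means of the pressure $p_k$ on the balls differ by bounded amounts. By (b), after subtracting constants, $\|p_k\|_{L^2(\Sigma_{\alpha_k})}\le C$.

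Let $\chi\in C_0^\infty(B_{3/4})$ be nonnegative and equal to $1$ near $\bar B_{1/2}$. For $y\in\D(\R^3\setminus K^{(k)})$,
\[ |(\gr v_k,\gr(\chi y))|=\Bigl|\int p_k\gr\chi\cdot y\Bigr|\le C\|y\|_{L^2(B_{3/4})}, \]
and this inequality extends to limits in $H^1(B)$. On $B_{3/4}$, the field $h$ agrees with an element of $\D(B)$. So by Lemma 1 there are $h_k\in\D(\R^3\setminus K^{(k)})$ converging to $h$ in $H^1(B_{3/4})$. Take $y=y_k=v_k-h_k$, which tends to zero weakly in $H^1(B_{3/4})$ and strongly in $L^2(B_{3/4})$. Then
\[ \int\chi|\gr y_k|^2=(\gr v_k,\gr(\chi y_k))-\int\gr v_k:(y_k\otimes\gr\chi)-\int\chi\gr h_k:\gr y_k\longrightarrow0, \]
which proves the claim.

Put $U_i=h(c_i)$. By \eqref{quarter}, $|U_i|\ge3/4$ and $\|h\circ F_i-U_i\|_{H^1(B)}\le C\theta\le\eta/4$, provided $M$ is large. Hence $v_k\circ F_i$ satisfies \eqref{unif} with $U_i$ for large $k$, a contradiction.
\end{proof}

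\step4 We find points of high pressure on the leaves. Stokes' flow past the unit sphere and its pressure are
\[ \sigma_U=U-\frac34\Bigl(\frac U{|x|}+\frac{(U\cdot x)x}{|x|^3}\Bigr)-\frac14\Bigl(\frac U{|x|^3}-\frac{3(U\cdot x)x}{|x|^5}\Bigr),\qquad
\varpi_U=-\frac{3\,U\cdot x}{2|x|^3}. \]
At the two points $\pm U/|U|$ we have $\gr\sigma_U=0$ and $\varpi_U=\mp\frac32|U|$.

\begin{lemma}
Let $b<1/12$. Let $h\in H^1(B)$ vanish in $B_b$, be a Stokes flow in $B\setminus\bar B_b$, and satisfy \eqref{unif} with $|U|=1$. Then, for some $U'$ with $3/4\le|U'|\le5/4$,
\[ \|h(b\,\cdot)-\sigma_{U'}\|_{H^1(B_3\setminus\bar B)}\le Cb^{1/2}. \]
\end{lemma}

\begin{proof}
Let $h_0$ be the Stokes flow in $B$ with the boundary values of $h$, and put $U'=h_0(0)$. By \eqref{quarter}, $|U'-U|\le1/4$. The field
\[ y=h-\sigma_{U'}(\cdot/b)-(h_0-U') \]
is a Stokes flow in $B\setminus\bar B_b$. On $\partial B_b$ it equals $U'-h_0$, which by \eqref{cut} has a solenoidal extension supported in $B_{2b}$ with squared Dirichlet norm $O(b^3)$. On $\partial B$ it equals $U'-\sigma_{U'}(\cdot/b)$, which has zero flux and is $O(b)$ in $C^2$. These values have a solenoidal extension vanishing in $B_{1/2}$ with squared Dirichlet norm $O(b^2)$. The Dirichlet principle gives $\|\gr y\|^2\le Cb^2$. Also $\|\gr h_0\|_{L^2(B_{3b})}^2\le Cb^3$. Rescale and apply Poincar\'e's inequality.
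\end{proof}

\begin{lemma}
Let $0<\delta<1$. For all small $b$ there are a finite set $Z\subset\partial B_b$ and $s_0\in(0,b/4)$ such that the following holds for all small $\alpha$. The balls $B(\xi,s_0)$, $\xi\in Z$, miss $[0,2e_3]^\alpha$. If $v$ is a flow past $K_0$ with velocity $U$, and $p$ is any pressure for $v$, then some $\xi\in Z$ satisfies
\[ |p(\xi)|\ge|U|,\qquad|\gr v|+|p-p(\xi)|\le\delta|p(\xi)|\quad\text{in }B(\xi,s_0)\setminus\bar B_b . \]
\end{lemma}

\begin{proof}
Let $|U|=1$. Take a fine finite net $Z_1$ of the unit sphere with $e_3\notin Z_1$, and then a small $s_1$, less than the distance from $Z_1$ to the positive $x_3$-axis. We can arrange that for each $U'$ as in Lemma 3 there are two points $\xi^\pm\in Z_1$, near $\pm U'/|U'|$, with
\[ |\varpi_{U'}(\xi^+)-\varpi_{U'}(\xi^-)|\ge\tfrac{17}8,\qquad
|\gr\sigma_{U'}|+|\varpi_{U'}-\varpi_{U'}(\xi^\pm)|\le\tfrac\delta2\ \text{ in }B(\xi^\pm,s_1)\setminus B. \]
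Put $Z=bZ_1$ and $s_0=bs_1$. By Lemma 3 and (a), if $b$ is small, then each $h$ in that lemma and its pressure $p$ satisfy, for some $\xi^\pm\in Z$,
\begin{equation}\label{two}
|p(\xi^+)-p(\xi^-)|>\frac2b,\qquad
\sup_{B(\xi^\pm,s_0)\setminus\bar B_b}\bigl(|\gr h|+|p-p(\xi^\pm)|\bigr)<\frac\delta b .
\end{equation}

Fix such a $b$. For small $\alpha$, every flow $v$ past $K_0$ with a unit velocity satisfies \eqref{two} as well. Otherwise, take counterexamples with $\alpha\to0$ that converge weakly to some $h$. By Lemma 1, $h$ is as in Lemma 3. By (a), the convergence of the flows and of their pressure gradients is smooth away from the stem, up to the sphere $\partial B_b$. So \eqref{two} holds far out in the sequence, a contradiction.

Finally, by \eqref{two}, at least one of the numbers $|p(\xi^\pm)|$ exceeds $1/b$.
\end{proof}

\step5 The following statement is the core of Theorem 2. Its proof occupies Steps 5--7.

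\begin{prop}
Let $G$ be bounded and open. Let $B_*\subset G$ be a ball on which $f=0$ and $u_G\not\equiv0$. For any $\gamma\in(0,1/2)$ and $L>0$, there are a nonempty compact set $W\subset B_*$, with smooth boundary and connected complement, and a point $x\in B_*\setminus W$, such that
\[ d_{G\setminus W}(x)^\gamma\,|u_{G\setminus W}(x)|>L . \]
\end{prop}

The parameters are chosen in the order $\delta,M,b,\alpha,s,n$. The number $\delta$ is an absolute constant, specified in Step 7. We take $M$ as in Lemma 2, with
\begin{equation}\label{M}
M^{(1-2\gamma)/3}>12 .
\end{equation}
Below, $C,C_1,C_2$ are absolute constants. The constants $C',c'$ may depend on everything except $n$.

After a translation and a dilation about a point where $u_G\ne0$, we may assume that $B_4\subset B_*$ and $\|u_G-U\|_{H^1(B)}\le\eta|U|/2$, where $U=u_G(0)\ne0$. Put $E=G\setminus K_n$ and $v=u_E$. Since $K_n\subset S^b$, Lemma 1 shows that $\|\gr(v-u_G)\|\to0$ as $b\to0$, uniformly in $n$ and $\alpha$. Thus we can fix $b$, and then $\alpha$, so that Lemmas 2 and 4 apply and $v$ is a flow past $K_n$ with velocity $U$ for every $n$.

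Let $x_0=(2+\alpha)e_3$. In $B(x_0,\alpha/2)$, the set $K_n$ coincides with $\bar B(2e_3,\alpha)$. Normalize the pressure $p$ of $v$ by $p(x_0)=0$. Since $\|\gr v\|\le\|\gr u_G\|$, fact (a) gives
\begin{equation}\label{root}
|\gr v|+|p|\le C'\quad\text{in }E\cap B(x_0,\alpha/4).
\end{equation}

Let $\rho=\theta^n$ and $P_*=2^{-n}|U|/\rho$. Apply Lemma 2 $n$ times and then Lemma 4, noting that $v\circ F_\omega$ has pressure $\rho\,p\circ F_\omega$ when $|\omega|=n$. For each word of length $n$ we obtain a point $x_\omega\in F_\omega(Z)$ such that
\begin{equation}\label{leaf}
|p(x_\omega)|\ge P_*,\qquad|\gr v|+|p-p(x_\omega)|\le\delta|p(x_\omega)|\quad\text{in }E\cap B(x_\omega,s_0\rho).
\end{equation}
Sort these $M^n$ words by the sign of $p(x_\omega)$ and by the integer $l\ge0$ for which $(1+\delta)^l\le|p(x_\omega)|/P_*<(1+\delta)^{l+1}$. Since $\sum_l(1+\delta)^{-2l}<\infty$, some class $\mathcal L$ has $N\ge c'(1+\delta)^{-2l}M^n$ elements. Put $P=(1+\delta)^lP_*$. Changing the sign of $f$ if necessary, we have
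\begin{equation}\label{class}
P\le p(x_\omega)\le(1+\delta)P\quad(\omega\in\mathcal L),\qquad NP^2\ge c'M^nP_*^2 .
\end{equation}

Now we hollow out the tree and pierce its wall. With $0<s<s_0/3$ to be chosen in Step 6, set
\[ t=s\rho,\qquad a=tN^{1/3},\qquad
W_0=\partial K_n\setminus\Bigl(B(x_0,a)\cup\bigcup_{\omega\in\mathcal L}B(x_\omega,t)\Bigr). \]
Note that $a\le M^{-2n/3}$, so $a$ is much smaller than $\alpha$ for large $n$. Let $\Ome=G\setminus W_0$, $u=u_\Ome$, and $z=u-v$. Since $E\subset\Ome$, we have $z\in V(\Ome)$.

For $\omega\in\mathcal L$, let $\chi_\omega$ be a standard cutoff, equal to $1$ on $B(x_\omega,2t)$ and supported in $D_\omega=B(x_\omega,3t)$. Define $\chi_0$ and $D_0$ likewise, using $x_0$ and $a$. Let $\phi\in\D(\Ome)$. Its flux into the tree through the hole with index $\omega\in\mathcal L\cup\{0\}$ is
\[ q_\omega(\phi)=\int_E\dv(\chi_\omega\phi)=\int_E\gr\chi_\omega\cdot\phi . \]
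The field $\phi$ vanishes on the spherical ring $W_0\cap D_\omega$. Poincar\'e's inequality therefore gives
\begin{equation}\label{poin}
\|\gr(\chi_\omega\phi)\|\le C\|\gr\phi\|_{L^2(D_\omega)},\qquad
|q_\omega(\phi)|\le C|D_\omega|^{1/2}\|\gr\phi\|_{L^2(D_\omega)} .
\end{equation}
The field $\phi_1=(1-\sum_{\mathcal L\cup\{0\}}\chi_\omega)\phi$ vanishes near $\partial K_n$. Hence $\int_E\dv\phi_1=0$, that is,
\[ Q(\phi):=\sum_{\omega\in\mathcal L}q_\omega(\phi)=-q_0(\phi). \]
Since $f=0$ in $B_4$, testing the equation for $(v,p)$ with $\phi_1|_E$ gives
\[ (\gr z,\gr\phi)=(f,\phi)-(\gr v,\gr\phi)
=\sum_{\omega\in\mathcal L\cup\{0\}}\int_E\bigl(p\dv(\chi_\omega\phi)-\gr v:\gr(\chi_\omega\phi)\bigr). \]
We insert \eqref{root}--\eqref{poin} and use the Cauchy--Schwarz inequality over the disjoint balls $D_\omega$. As $Nt^3=a^3$, the right side differs from $PQ(\phi)$ by at most $(C\delta P+C')a^{3/2}\|\gr\phi\|$. Since $P\ge P_*\to\infty$, we obtain for large $n$, by density,
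\begin{equation}\label{func}
|(\gr z,\gr\phi)-PQ(\phi)|\le C_1\delta Pa^{3/2}\|\gr\phi\|,\qquad\forall\phi\in V(\Ome).
\end{equation}

\step6 We show that, for a suitable $s$ independent of $n$, there is $\phi\in\D(\Ome)$ with
\begin{equation}\label{test}
Q(\phi)=1,\qquad\|\gr\phi\|\le C_2a^{-3/2}.
\end{equation}

Fix $\mu\in C_0^\infty(B)$ with integral $1$. A \emph{chain} is a Lipschitz path of closed balls $\bar B(y(\tau),r(\tau))$. For a chain, put $\mu_\tau(x)=r^{-3}\mu((x-y)/r)$ and
\[ J(x)=\int\mu_\tau(x)\Bigl(y'+r'\,\frac{x-y}r\Bigr)\,d\tau . \]
The smooth field $J$ is supported in the union of the balls. The continuity equation for $\mu_\tau$ and Minkowski's inequality give
\[ \dv J=\mu_{\rm start}-\mu_{\rm end},\qquad\|\gr J\|\le C\int(|y'|+|r'|)\,r^{-5/2}\,d\tau . \]
In particular, a closed chain in $\Ome$ gives an element of $\D(\Ome)$.

Let $I=\bar B(e_3,\alpha/2)$, which lies inside the tree, and $O=\bar B(e_2/2,1/8)$, which lies outside it. For each $\omega\in\mathcal L$ we form a closed chain. It starts at $O$, runs through the balls $F_{\omega'}(O)$ for the successive prefixes $\omega'$ of $\omega$, and enters the hole at $x_\omega$. It then returns through the balls $F_{\omega'}(I)$ to $I$, leaves by the hole at $x_0$, and ends at $O$. Its pieces are of two kinds.

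\emph{Passages.} Through the hole at $x_\omega$ we take
\[ y=x_\omega+\tau\mathbf n,\qquad r=\tfrac14\max(|\tau|,t),\qquad|\tau|\le s_0\rho/2, \]
where $\mathbf n$ is the inward unit normal to the sphere. These balls miss $W_0$, and the resulting field has Dirichlet norm at most $Ct^{-3/2}$. At $x_0$ we do the same in the outward direction, with $a$ in place of $t$ and $|\tau|\le\alpha/4$. The bound is then $Ca^{-3/2}$. The end balls of the passages do not depend on $s$.

\emph{Links.} Join $O$ to $F_i(O)$ by linear interpolation; this chain lies in $B\cap\{x_2>b\}$. Join $F_i(I)$ to $I$ along the small stem, the bar, and the large stem. Join the end balls of a leaf passage to $F_\omega(O)$ and $F_\omega(I)$ within $F_\omega(B\setminus K_0)$ and $F_\omega(\operatorname{int}K_0)$, respectively. Join the inner end of the root passage to $I$ along the stem, and its outer end to $O$ by moving first into $\{x_2>b\}$.

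Since $Z$ is finite, every link is the image under some $F_{\omega'}$ of one of finitely many chains in $B_3$, which do not depend on $n$ or $s$. By \eqref{self}, the links miss $\partial K_n$. If $|\omega'|=j$, the field of such a link has Dirichlet norm at most $C''\theta^{-3j/2}$, with $C''$ independent of $n$ and $s$. Each closed chain has at most four links for each $j$.

Let $\phi$ be the average of the $N$ fields so obtained. Each chain passes once outward through the hole at $x_0$, so $Q(\phi)=1$. The leaf passages have disjoint supports. Hence all the passages together contribute at most $CN^{-1/2}t^{-3/2}+Ca^{-3/2}=2Ca^{-3/2}$ to $\|\gr\phi\|$.

Let $N_{\omega'}$ be the number of words in $\mathcal L$ with prefix $\omega'$. For $|\omega'|=j$, the balls $F_{\omega'}(B_3)$ are disjoint, $N_{\omega'}\le M^{n-j}$, and $\sum N_{\omega'}=N$. Thus the links contribute at most
\[ \frac{4C''}N\sum_{j=0}^n\theta^{-3j/2}\Bigl(\sum_{|\omega'|=j}N_{\omega'}^2\Bigr)^{1/2}
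\le\frac{4C''}{N^{1/2}\rho^{3/2}}\sum_{j=0}^n(M\theta^3)^{(n-j)/2}
\le8C''s^{3/2}a^{-3/2}. \]
Fix $s$ so that $8C''s^{3/2}\le1$. Then \eqref{test} holds with an absolute constant $C_2$.

\step7 Take $\delta=1/(4C_1C_2)$, where we may assume $C_1,C_2\ge1$. Using the field \eqref{test} in \eqref{func}, we get
\[ \|\gr z\|\ge\frac3{4C_2}Pa^{3/2}. \]
Using $\phi=z$ in \eqref{func}, we then get
\[ PQ(z)\ge\|\gr z\|\Bigl(\|\gr z\|-\frac{Pa^{3/2}}{4C_2}\Bigr)\ge\frac3{8C_2^2}P^2a^3 . \]
Since $v\in V(E)$, we have $Q(v)=0$, and so $|q_0(u)|=Q(z)$. In $D_0$, the function $d_\Ome$ is at least the distance to the sphere $\partial B(2e_3,\alpha)$, so $\int_{D_0}d_\Ome^{-\gamma}\le Ca^{3-\gamma}$. Therefore
\[ \frac{3Pa^3}{8C_2^2}\le|q_0(u)|\le\frac Ca\int_{D_0}|u|\le Ca^{2-\gamma}\sup_{\Ome\cap D_0}d_\Ome^\gamma|u| . \]
By \eqref{class},
\[ P^2a^3=s^3\rho^3NP^2\ge c'(M\theta/4)^n=c'\,128^{-n}. \]
Since $a\le M^{-2n/3}$ and $\sqrt{128}<12$, it follows from \eqref{M} that
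\[ \sup_{\Ome\cap D_0}d_\Ome^\gamma|u|\ge c'\,(Pa^{3/2})\,a^{\gamma-1/2}\ge c'\Bigl(\frac{M^{(1-2\gamma)/3}}{12}\Bigr)^n\longrightarrow\infty . \]
Fix $n$ and $x\in\Ome\cap D_0$ for which the inequality of the Proposition holds, in the original scale, with $W_0$ in place of $W$.

It remains to smooth the wall. Let $W_j\subset B_*$ be compact neighborhoods of $W_0$, with smooth boundaries, that decrease to $W_0$. Then $\bigcup_j\D(G\setminus W_j)=\D(\Ome)$, so $u_{G\setminus W_j}\to u$ in $V(\Ome)$. By (a), the values at $x$ converge, and so do the distances. Thus the inequality holds for some $W_j$. On the bounded components of $\R^3\setminus W_j$ the force, and hence the solution, is zero. Adding these components to $W_j$ gives $W$, and the Proposition is proved.

\step8 Let $f=\beta(|x|)\,e_3\times x$, where $\beta\in C_0^\infty(0,1/4)$ is nonnegative and not zero. Then $u_B=\lambda(|x|)\,e_3\times x$, where $-(r^4\lambda')'=r^4\beta$ and $\lambda(1)=0$. So $u_B(x_*)\ne0$ at $x_*=e_1/2$.

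We use the following stability property. Let $y,x$ be distinct points of $G\setminus\supp f$. As $r\to0$, we have $u_{G'}(x)\to u_G(x)$, uniformly over the open sets $G'$ with $G\setminus\bar B(y,r)\subset G'\subset G$. Indeed, $\|\gr(u_{G'}-u_G)\|$ is at most the distance from $u_G$ to $V(G\setminus\bar B(y,r))$. This tends to zero by Lemma 1, and (a) applies.

Let $\gamma_k\uparrow1/2$, $\Ome_0=B$, and $r_0=1/8$. Suppose we have a smooth domain $\Ome_{k-1}\supset\bar B(x_*,r_{k-1})$ with $u_{\Ome_{k-1}}(x_*)\ne0$. Choose a ball $B^{(k)}\subset B(x_*,r_{k-1})$ on which $u_{\Ome_{k-1}}\ne0$ and whose distance from $x_*$ exceeds its diameter. By stability, we can take it so small that removing any compact subset of it leaves the solution nonzero at $x_*$. The Proposition gives $W^{(k)}\subset B^{(k)}$ and $x_k\in B^{(k)}$ such that
\begin{equation}\label{wit}
d_{G'}(x_k)^{\gamma_k}|u_{G'}(x_k)|>k
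\end{equation}
for $G'=\Ome_k:=\Ome_{k-1}\setminus W^{(k)}$. Now choose $r_k<r_{k-1}/2$ so small that $\bar B(x_*,r_k)$ misses the closure of $B^{(k)}$, and \eqref{wit} holds for every open $G'$ between $\Ome_k\setminus\bar B(x_*,r_k)$ and $\Ome_k$. This is possible by stability, since $d_{\Ome_k}(x_k)<|x_k-x_*|$.

Set $\Ome=B\setminus(\{x_*\}\cup\bigcup_kW^{(k)})$. This set is open and connected, it contains $\supp f$, and its boundary is smooth except at $x_*$. For every $k$, \eqref{wit} holds with $G'=\Ome$. As $d\le1$, the assertions of Theorem 2 about $d^\gamma|u|$ follow.

Let $G'$ be $\Ome$ or $\Ome_k$, and let $d=d_{G'}(x_k)$. The ball $B(x_k,d)$ misses $\supp f$. So if $3/q\le\gamma_k$, fact (a) gives
\[ k<d^{3/q}|u_{G'}(x_k)|\le C\|u_{G'}\|_{L^q}. \]
Finally, $\|\gr u_{\Ome_k}\|\le\|\gr u_B\|$. Theorem 2 is proved.

For Corollary 2, note that $A^lf=(-\Delta)^lf$, so $(u,\phi_j)=O(\lambda_j^{-l})$ for every $l$. Comparison with the Dirichlet Laplacian on $B$ gives $\lambda_j\ge cj^{2/3}$ for the eigenvalues in increasing order. A bound $\|\phi_j\|_{L^q}\le C\lambda_j^m$ would therefore make the expansion of $u$ converge in $L^q$, contrary to Theorem 2.

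Next, $\|e^{-tA}f\|_{L^6}\le C\|\gr e^{-tA}f\|\le Ce^{-\lambda_1t}$. If also $\|e^{-tA}f\|_{L^q}\le Ce^{mt}$, then by H\"older's inequality $e^{-tA}f$ decays exponentially in $L^{q_1}$ for some $q_1>6$. Then $u=\int_0^\infty e^{-tA}f\,dt$ lies in $L^{q_1}$, again a contradiction.

\section{Application to the Navier--Stokes equations}
In a smooth bounded domain, a strong solution of the unforced Navier--Stokes equations with viscosity $\nu$ satisfies
\begin{equation}\label{ens}
\frac12\frac d{dt}\|\gr u\|^2+\nu\|Au\|^2=-\int_\Ome(u\cdot\gr u)\cdot Au\,dx .
\end{equation}
For the Burgers equation, Xie \cite{X1} bounded the corresponding integral by a constant times $\|\gr u\|^{3/2}\|\Delta u\|^{3/2}$, independently of the domain. Obtaining the same estimate for \eqref{ens} was the purpose of \eqref{conj}. We show that no other argument can supply it.

\begin{theorem}
For every $L$ there are a smooth domain $\Ome\subset B$ and a field $u\in V(\Ome)\cap C^\infty(\bar\Ome)$ such that
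\[ \|\gr u\|\le\|Au\|\le1,\qquad-\int_\Ome(u\cdot\gr u)\cdot Au\,dx>L . \]
\end{theorem}

Thus the initial growth rate of the enstrophy $\|\gr u\|^2$ is unbounded over smooth domains in the unit ball, for data with $\|Au\|\le1$. The theorem makes no assertion about blow-up.

\begin{proof}
The vorticity of $\sigma_U$ is $\zeta=-\frac32U\times x/|x|^3$. Hence, at infinity,
\[ \curl(\sigma_U\cdot\gr\sigma_U)=U\cdot\gr\zeta+O(|x|^{-4}), \]
and the first term is nonzero and homogeneous of degree $-3$. By analyticity, this curl does not vanish identically in $B_3\setminus\bar B$. So there is $c_0>0$ such that, for each $U'$ with $|U'|\ge3/4$, some $\phi_0\in\D(B_3\setminus\bar B)$ satisfies
\[ \|\phi_0\|=1,\qquad\int(\sigma_{U'}\cdot\gr\sigma_{U'})\cdot\phi_0\ge2c_0 . \]
All these $\phi_0$ can be taken as rotations of a single field.

Take $\Ome_k$, $x_k$ and $u_k=u_{\Ome_k}$ from Step 8, and write $d=d_{\Ome_k}(x_k)$ and $\Lambda=|u_k(x_k)|$. By \eqref{wit}, $\Lambda d^{3/10}\to\infty$. Constants below do not depend on $k$. By (a), $\Lambda\le Cd^{-1/2}$, and $|\gr u_k|\le Cd^{-3/2}$ in $B(x_k,d/2)$. Put $r=\kappa\Lambda d^{3/2}$. For a small fixed $\kappa$, we have $r\le d/2$ and
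\[ |u_k-u_k(x_k)|+r|\gr u_k|\le C\kappa\Lambda\quad\text{in }B(x_k,r). \]

Let $\Ome'=\Ome_k\setminus\bar B(x_k,br)$ and $v=u_{\Ome'}$. By \eqref{cut}, $\|\gr(v-u_k)\|^2\le C\Lambda^2br$. With the Sobolev inequality, this shows that $h=\Lambda^{-1}v(x_k+r\,\cdot)$ satisfies the hypotheses of Lemma 3 if $\kappa$ and $b$ are small. Fix $b$ so small that this lemma also gives $\int(\tilde h\cdot\gr\tilde h)\cdot\phi_0\ge c_0$, where $\tilde h=h(b\,\cdot)$. The field $\phi=(br)^{-3/2}\phi_0((\cdot-x_k)/(br))$ then belongs to $\D(\Ome')$, has $\|\phi\|=1$, and satisfies
\[ \int(v\cdot\gr v)\cdot\phi\ge c_0\Lambda^2(br)^{1/2}=c_0(b\kappa)^{1/2}(\Lambda d^{3/10})^{5/2}\longrightarrow\infty . \]

Let $w\in V(\Ome')$ solve $Aw=\phi$, and consider the cubic polynomial
\[ \Phi(\tau)=\int\bigl((v+\tau w)\cdot\gr(v+\tau w)\bigr)\cdot(f+\tau\phi). \]
Since $f$, $\|\gr v\|$ and $\|\gr w\|$ are bounded, $\Phi'(0)=\int(v\cdot\gr v)\cdot\phi+O(1)\to\infty$. Hence $\max_{|\tau|\le1}|\Phi(\tau)|\to\infty$. For large $k$ and suitable $\tau$ and sign, the field
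\[ u=\pm\frac{v+\tau w}{\|f\|+1} \]
on $\Ome'$ has the required properties. It is smooth up to the boundary because $Au\in\D(\Ome')$, and $\|\gr u\|\le\|Au\|$ by Poincar\'e's inequality in $B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.
\bibitem{BS} R. M. Brown and Z. Shen, \emph{Estimates for the Stokes operator in Lipschitz domains}, Indiana Univ. Math. J. \textbf{44} (1995), 1183--1206.
\bibitem{G} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.
\bibitem{H1} J. G. Heywood, \emph{On a conjecture concerning the Stokes problem in nonsmooth domains}, Mathematical Fluid Mechanics: Recent Results and Open Questions, Birkh\"auser, 2001.
\bibitem{H2} J. G. Heywood, \emph{Seeking a proof of Xie's inequality: on the conjecture that $\mu_m\to\infty$}, Ann. Univ. Ferrara \textbf{60} (2014).
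\bibitem{IZ} A. A. Ilyin and S. V. Zelik, \emph{Green's function asymptotics and sharp point-wise interpolation inequalities}, arXiv:1303.0957.
\bibitem{MM} S. Mayboroda and V. Maz'ya, \emph{Boundedness of the gradient of a solution and Wiener test of order one for the biharmonic equation}, Invent. Math. \textbf{175} (2009), 287--334.
\bibitem{S} Z. Shen, \emph{Resolvent estimates for the Stokes operator in a three-dimensional Lipschitz domain}, arXiv:2609.02552.
\bibitem{X1} W. Xie, \emph{A sharp pointwise bound for functions with $L^2$-Laplacians on arbitrary domains and its applications}, Bull. Amer. Math. Soc. (N.S.) \textbf{26} (1992), 294--298.
\bibitem{X2} W. Xie, \emph{On a three-norm inequality for the Stokes operator in nonsmooth domains}, The Navier--Stokes Equations II, Lecture Notes in Math., vol. 1530, Springer, 1992.
\bibitem{X3} W. Xie, \emph{Sharp Sobolev interpolation inequalities for the Stokes operator}, Differential Integral Equations \textbf{10} (1997).
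\end{thebibliography}

\end{document}
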